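\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rems}{Remark}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Qp{\overline{\mathbb Q}_p}
\def\Zp{\overline{\mathbb Z}_p}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\oo{{\mathfrak o}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{Vector extensions, Frobenius, \& relative Manin--Mumford}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an extension of an abelian scheme of relative dimension $g$ by a vector bundle of rank $r$. A generating subvariety of $G$ with dense torsion is expected to have dimension at least $g+r$. We prove this bound, for all $g$ and $r$ and over a base of any dimension, for torsion points that lie in fibers with good reduction at an odd prime $p$ and whose orders have bounded $p$-part. Their ramification is unrestricted. Over a projective base, it follows that the torsion points of squarefree order, or of prime power order, are not dense in any generating subvariety of smaller dimension. The proof is $p$-adic and uses no heights: we interpolate the torsion points over Witt vectors of perfect rings, and combine the action of Frobenius with an Ax--Schanuel theorem. For $r=1$ over $\overline{\Q}$, a separate argument gives the bound for all torsion points. We give an application to Pell's equation with a multiple root.
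\end{abstract}
\maketitle

Let $S$ be an irreducible variety over an algebraically closed field of characteristic zero, and let $A\to S$ be an abelian scheme of relative dimension $g\geq 1$. A \emph{vector extension} of $A$ is a commutative $S$-group scheme $G$ in an exact sequence
\[ 0\longrightarrow V\longrightarrow G\longrightarrow A\longrightarrow 0, \]
where $V$ is a vector bundle, say of rank $r$. Examples are the Jacobians of cuspidal curves and the moduli spaces of line bundles with connection on smooth curves. Let $X\subset G$ be an irreducible subvariety such that $\Z X=\bigcup_N [N]X$ is Zariski dense in $G$. The relative Manin--Mumford problem for $G$ asks whether
\begin{equation}\label{eq:RMM}
\text{torsion points are Zariski dense in } X\quad\Longrightarrow\quad \dim X\geq g+r.
\end{equation}

Gao and Habegger \cite{GH} proved \eqref{eq:RMM} for $r=0$. For general $r$, their theorem gives $\dim X\geq g$ by projection to $A$. We obtain the full bound $g+r$ under two conditions at a single prime.

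\begin{mainthm}\label{T:main}
Let $p$ be an odd prime, let $m\geq 1$, and let $S,G,X$ be as above, defined over $\Qp$. Consider the torsion points of $X(\Qp)$ whose order is not divisible by $p^m$, and which lie over a point $s\in S(\Qp)$ such that $A_s$ has good reduction. If these points are Zariski dense in $X$, then $\dim X\geq g+r$.
\end{mainthm}

\begin{rems}
Nothing is assumed about the reduction of $X$ or $S$, about ordinarity or monodromy, or about the fields of definition of the torsion points. The bound is attained when $S$ is a point and $X=G$.
\end{rems}

When the abelian scheme does not degenerate, the condition on the reduction disappears.

\begin{mainthm}\label{T:proj}
Let $S,G,X$ be as above, over any algebraically closed field of characteristic zero. Assume that $S$ is projective and $\dim X<g+r$. Then for all but finitely many primes $p$ and for every $m$, there is a dense open subset of $X$ in which every torsion point has order divisible by $p^m$. In particular, the torsion points of squarefree order and those of prime power order are not Zariski dense in $X$.
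\end{mainthm}

For extensions by the additive group, both conditions can be removed. This case has a short and quite different proof, by equidistribution.

\begin{mainthm}\label{T:Ga}
Let $S,G,X$ be as above, defined over $\overline{\Q}$, with $r\geq 1$. If torsion points are Zariski dense in $X$, then $\dim X\geq g+1$. Thus \eqref{eq:RMM} holds over $\overline{\Q}$ when $r=1$.
\end{mainthm}

As a concrete instance of Theorem~\ref{T:main}, let $S$ be an irreducible variety over $\Qp$, with $p$ odd. Let $D\in\cO(S)[x]$ be monic of degree $2g+2$ with nowhere vanishing discriminant, and let $\alpha\in\cO(S)$ be a root of $D$. Assume that $\infty_+-\infty_-$ generates a Zariski dense subgroup of the generic Jacobian of the family $y^2=D(x)$.

\begin{mainthm}\label{T:Pell}
Let $0\leq r\leq g$ and $m\geq 1$, and assume $\dim S<g+r$. Then there is a proper closed subset of $S$ containing every $s\in S(\Qp)$ such that $D_s\in\Zp[x]$ has unit discriminant and
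\[ U^2-(x-\alpha_s)^{2r}D_s\,V^2=1 \]
has a solution $U,V\in\Qp[x]$ with $V\neq0$ and $p^m\nmid \deg U$.
\end{mainthm}

When $S$ is a point, \eqref{eq:RMM} is a theorem of Hindry \cite{Hin}. Schmidt \cite{Sch} treated curves in additive extensions of elliptic schemes, and Masser and Zannier \cite{MZ} treated curves in generalized Jacobians in their work on integration in elementary terms. The connection with Pell's equation is discussed by Bertrand \cite{Ber}. Extensions by tori behave differently; see \cite{ND} for recent work in higher dimension. The Zilber--Pink theorems announced in \cite{Ope1,Ope2} concern abelian varieties and mixed Shimura varieties, and a vector extension is not in general of either kind. We know of no earlier result that reaches the bound $g+r$ for all $g$ and $r$ in a varying family.

The difficulty lies in the range $g<\dim X<g+r$. A subvariety of $A$ of dimension greater than $g$ is degenerate for the Betti map. The height inequality of \cite{DGH}, on which \cite{GH} rests, does not apply to it.

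\subsection*{Outline of the argument}
We reduce to the universal vector extension $\cE$, which has relative dimension $2g$ and carries a flat connection. Its logarithm, written in a flat frame, is a local map $\beta\colon X\to H$ to a vector space of dimension $2g$. The torsion points are zeros of $\beta$.

A torsion section of order prime to $p$ is determined by the $p$-power division points of its reduction, and this description makes sense over any perfect ring $R$. We show that finitely many perfect domains account for all such sections. Over each of them, after localization, a suitable slice of the intersection with $X$ is a finite free algebra over the Witt vectors $W(R)$. This step controls ramification.

Moving along a generic formal arc in $\Spec R$ deforms a torsion point of $X$ to nearby points of $X(\C_p)$. The values of $\beta$ at these points are stable under crystalline Frobenius. By the Weil bounds, they lie in an algebraic cone contained in the image of $\beta$. When $\dim X<2g$, Ax--Schanuel shows that the preimage of this cone satisfies a nontrivial algebraic equation. Since the arc was generic, that equation holds over all of $\Spec R$.

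Several ingredients have well known precedents. The use of Frobenius on torsion of order prime to $p$ goes back to Raynaud \cite{Ray} and Buium \cite{Bui}; Dogra and Saha \cite{DS} use arithmetic jet spaces for unramified points of a fixed abelian variety. The lifting construction is the classical one from Serre--Tate theory \cite{Kat81}, as used in \cite{SW}. Xie \cite{Xie} and Qiu \cite{Qiu} applied perfectoid methods to problems of Manin--Mumford type. Obtaining homotheties from weights goes back to Bogomolov \cite{Bog}, and Lemma~\ref{L:cone} is a linear relative of Chai's rigidity theorem \cite{Cha}.

\subsection*{What remains open}
We do not prove \eqref{eq:RMM} in full for $r\geq2$. Our argument needs the torsion sections to be given by integral power series on whole residue polydiscs. This fails near a degenerate fiber, and also for points whose order has unbounded $p$-part.

\subsection*{Notation}
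The prime $p$ is odd. We write $\oo$ for the ring of integers of $\C_p$, $\mm$ for its maximal ideal, and $k=\overline{\F}_p$ for its residue field. Teichm\"uller lifts are written $[a]$. A section of an abelian scheme over an irreducible variety is \emph{generating} if no nonzero multiple of it lies in a proper abelian subvariety of the geometric generic fiber. This property is unchanged by isogenies and by dominant base change. An irreducible subvariety $X$ of a vector extension of $A$ is called generating if the tautological section of $A\times_S X$ is. Here $X$ need not dominate $S$.

\section{Horizontal lifts in the universal vector extension}\label{S:lifts}

In Sections~\ref{S:lifts}--\ref{S:main} we fix an affine $\Z_p$-scheme $\cS$ of finite type with an \'etale map $(t_1,\dots,t_d)\colon\cS\to\mathbb A^d_{\Z_p}$, and an abelian scheme $\cA\to\cS$ of relative dimension $g$. Let $\cE$ be its universal vector extension. It is smooth of relative dimension $2g$. We use the following facts from \cite{MM}.

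\begin{enumerate}[(E1)]
\item $\cE/\cS$ has an integrable connection compatible with the group law. It induces the Gauss--Manin connection $\nabla$ on $\Lie\cE=H^1_{\mathrm{dR}}(\cA^\vee/\cS)$. The associated vertical projection is a one-form $\eta$ on $\cE$ with values in $\Lie\cE$. It is additive on sections, and in characteristic zero $\eta=\nabla\log$.
\item Let $\kappa=\F_q$, let $E_0$ be the fiber of $\cE$ over a point of $\cS(W(\kappa))$, and let $A_0/\kappa$ be the corresponding special fiber of $\cA$. The Frobenius endomorphism $\pi$ of $A_0$ lifts to an endomorphism of the $p$-adic completion of $E_0$, whose differential $F$ is the action of $\pi$ on $H^1_{\mathrm{cris}}(A_0^\vee)$.
\end{enumerate}
In particular, $F$ is semisimple after inverting $p$. Its eigenvalues are algebraic numbers, all of whose complex absolute values equal $q^{1/2}$.

For a perfect $\F_p$-algebra $R$, put
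\[ \Lambda(R)=W(R)[[s_1,\dots,s_d]],\qquad J=(p,s_1,\dots,s_d). \]
This ring is $J$-adically complete, and $\Lambda(R)/J=R$. A point $\tau\in\cS(R)$ has a unique lift $\tilde\tau\in\cS(\Lambda(R))$ with coordinates $[t_i(\tau)]+s_i$.

\begin{defn}
A \emph{division sequence} $\xi$ over $R$ consists of $\tau\in\cS(R)$ and points $a_n\in\cA_\tau(R)$, $n\geq0$, with $pa_{n+1}=a_n$. Over a subfield of $k$, we call it \emph{tame} if every $a_n$ has order prime to $p$. A tame sequence is determined by $a_0$ and has the same field of definition.
\end{defn}

The map $\cE_{\tilde\tau}(\Lambda(R)/J^j)\to\cA_\tau(R)$ is surjective. Its kernel is a successive extension of $j$ modules over $R$, so it is killed by $p^j$. Hence for $n\geq j$, and any lift $\tilde a_n$ of $a_n$, the point $p^n\tilde a_n$ depends neither on the lift nor on $n$. We put
\[ y_\xi=\lim_n p^n\tilde a_n\ \in\ \varprojlim_j \cE_{\tilde\tau}(\Lambda(R)/J^j). \]
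This construction is functorial in $R$. If $y_\xi\bmod J$ lies in an affine open $\cU\subset\cE$, then $y_\xi\in\cU(\Lambda(R))$. In that case a homomorphism $v\colon W(R)\to\oo$ gives a map $y_\xi^v\colon\mm^d\to\cU(\oo)$, which we call a \emph{leaf}. We omit $v$ when $R\subset k$ and $v$ is the inclusion.

\begin{lem}\label{L:leaf}
We have $\eta(\partial y_\xi/\partial s_i)=0$ for all $i$. If $z$ is tame, then $y_z$ is a torsion section of order prime to $p$. Every torsion point of $\cE(\Qp)$ of order prime to $p$ lying over $\cS(\Zp)$ is on the leaf of a tame sequence.
\end{lem}
\begin{proof}
Modulo $J^{j+1}$ the section $y_\xi$ is divisible by $p^j$. By additivity, $\eta(\partial y_\xi/\partial s_i)$ vanishes modulo $J^j$, for every $j$. For $N$ prime to $p$, the scheme $\cE[N]\cong\cA[N]$ is finite \'etale over $\cS$. So for a tame sequence of order $N$ we may take the $\tilde a_n$ in $\cE[N]$, and $y_z$ is the unique $N$-torsion lift of $a_0$. Both remaining claims follow.
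\end{proof}

We now specialize along arcs. Let $\kappa=\F_q\subset k$ and $\Omega=\bigcup_n\kappa[[u^{1/p^n}]]$. Then $W(\Omega)$ is the $p$-adic completion of $\bigcup_nW(\kappa)[[u^{1/p^n}]]$. Its elements are the series $w=\sum_e w_eu^e$, with $e\in\Z[1/p]_{\geq0}$ and $w_e\in W(\kappa)$, whose exponents have bounded denominators modulo each power of $p$. Fix compatible rational powers $p^e\in\Qp$. For rational $\rho>0$, define homomorphisms $W(\Omega)\to\oo$ by
\[ v_\rho(w)=\sum_e w_e\,p^{e\rho},\qquad v_\infty(w)=w_0. \]

\begin{lem}\label{L:eval}
We have $v_\rho(w)\to v_\infty(w)$ as $\rho\to\infty$. If $v_\rho(w)=0$ for all large $\rho$, then $w=0$.
\end{lem}
\begin{proof}
Modulo a power of $p$, the positive exponents of $w$ are bounded away from $0$. This gives the limit. Suppose $w\neq0$. For $\rho$ in a compact interval of positive reals, only finitely many $e$ can attain $\min_e(\operatorname{ord}_p w_e+e\rho)$. For all but finitely many of these $\rho$ the minimum is attained once, and then $v_\rho(w)\neq0$.
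\end{proof}

Let $\xi$ be a division sequence over $\Omega$ with $\tau\in\cS(\kappa[[u]])$, and assume that its reduction $z$ at $u=0$ is tame, of order $N$. Let $\tau_0\in\cS(W(\kappa))$ be the lift of $\tau(0)$ with Teichm\"uller coordinates. Let $E_0$ be the fiber over it, and put $H=\Lie E_0\otimes\C_p$.

By Dwork's argument \cite[\S3]{Kat73}, $\nabla$ has a basis of horizontal sections on the open residue polydisc of $\tau_0$. For $x\in\cE(\oo)$ with the same reduction as $y_z$, let $\beta(x)\in H$ be the parallel transport to $\tau_0$ of $\frac1N\log(Nx)$. The map $\beta$ is analytic, and it vanishes on the leaf $y_z$.

\begin{prop}\label{P:Frob}
The map $\beta$ takes a constant value $b_\rho$ on the leaf $y_\xi^{v_\rho}$. For $\rho\geq1$ we have $b_{q\rho}=Fb_\rho$.
\end{prop}
\begin{proof}
The leaf has the same reduction as $y_z$. So $\beta\circ y_\xi^{v_\rho}$ is a convergent power series on $\mm^d$. Its derivatives vanish by (E1) and Lemma~\ref{L:leaf}.

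Let $i_\rho\colon\Omega\to\oo/p$ be the reduction of $v_\rho$. For $\rho\geq1$ we have $i_\rho(u)=0$, so $i_\rho(\tau)=\tau(0)$. The point $y_\rho$ of the leaf lying over $\tau_0$ is obtained by setting $s_i=t_i(\tau_0)-v_\rho([t_i(\tau)])$. These values lie in $p\oo$, so the substitution sends $J$ into $p\oo$. Therefore $y_\rho$ is the limit of $p^n$ times any lift to $E_0$ of $i_\rho(a_n)\in A_0(\oo/p)$.

Now $i_{q\rho}(w)=i_\rho(w)^q$ for all $w\in\Omega$. Hence $i_{q\rho}(a_n)=\pi(i_\rho(a_n))$. The lift of $\pi$ in (E2) therefore sends $y_\rho$ to $y_{q\rho}$. Taking logarithms gives the claim.
\end{proof}

\section{Cones in the image of the logarithm}\label{S:cones}

We will use the following Ax--Schanuel theorem. A connected algebraic group is \emph{sparse} if no proper Lie subalgebra has the whole Lie algebra as its algebraic envelope.

\begin{thm}[{\cite[Theorem~A]{BCFN}}]\label{T:AS}
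Let $\mathbf G$ be a sparse complex algebraic group. Let $P\to Y$ be a principal $\mathbf G$-bundle over a smooth complex variety, with a flat connection whose Galois group is $\mathbf G$. Let $V\subset P$ be an algebraic subvariety, and let $W$ be an irreducible component of the intersection of $V$ with a horizontal leaf. If $\dim V<\dim W+\dim\mathbf G$, then the image of $W$ is not Zariski dense in $Y$.
\end{thm}

An extension of a connected semisimple group by a vector group is sparse. Indeed, if $\mathfrak h$ has envelope $\mathfrak g$, then $[\mathfrak g,\mathfrak g]=[\mathfrak h,\mathfrak h]\subset\mathfrak h$ by Chevalley's theorem \cite[7.9]{Bor}. The abelianization of the group is a vector group, so $\mathfrak h$ is already algebraic.

\begin{lem}\label{L:mono}
Let $a$ be a generating section of an abelian scheme $A$ over a smooth connected complex variety, and assume that $a$ is torsion at some point. Then the Zariski closure of the monodromy group of $\log a$, acting affinely, contains all translations by $H_1(A_s,\C)$.
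\end{lem}
\begin{proof}
This follows from the results of Andr\'e \cite{And}; we recall the argument. Let $0\to\mathbb H\to\mathbb V\to\Q\to0$ be the variation of mixed Hodge structure defined by $a$. After a finite \'etale cover, the algebraic monodromy group $\mathbf G$ is connected. Let $U\subset\mathbb H_s$ be its subgroup of translations. By \cite[Theorem~1]{And}, $\mathbf G$ is normal in the generic Mumford--Tate group. So $U$ defines a subvariation of Hodge structure, which comes from an abelian subscheme $B$.

The group $\mathbf G/U$ is semisimple by \cite[4.2.9]{Del}. Hence the invariants of $\mathbb V/U$ form an extension of $\Q$ by $(\mathbb H/U)^{\mathbf G}$. This extension is constant by the theorem of the fixed part \cite{SZ}. It splits at a point where $a$ is torsion, because $(\mathbb H/U)^{\mathbf G}$ is a direct summand of $\mathbb H/U$. So it splits everywhere, and $a$ is torsion in $A/B$. As $a$ is generating, $B=A$.
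\end{proof}

For the rest of this section, $X\subset\cE_{\Qp}$ is a generating subvariety. Let $X^\circ$ be the open set of smooth points at which $\eta|_X$ has maximal rank. Fix a torsion point $x\in X^\circ(\Qp)$, and let $H_x$ be the fiber of $\Lie\cE$ there.

The equation $\nabla b=\eta|_X$ has a unique formal solution with $b(x)=0$. Writing it in the horizontal frame at $x$ gives a formal map $\beta_x\colon(X,x)\to(H_x,0)$. It converges $p$-adically. It also converges complex analytically after any choice of isomorphism $\Qp\cong\C$. Its rank is constant, equal to that of $\eta|_X$. So in either topology it is a submersion onto a germ of a manifold $M$, and convergent equations of $M$ generate the ideal $\mathfrak j$ of formal series that vanish on $\beta_x$.

Let $\cC_x\subset H_x$ be the algebraic cone cut out by the homogeneous components of the elements of $\mathfrak j$. Its germ at $0$ is contained in $M$.

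\begin{prop}\label{P:cone}
Assume $\dim X<2g$. There is a proper closed subset of $X$, defined over $\Qp$, that contains every $x'\in X(\C_p)$ sufficiently close to $x$ with $\beta_x(x')\in\cC_x(\C_p)$.
\end{prop}
\begin{proof}
Identify $\Qp$ with $\C$. On $X^\circ$, consider the bundle of affine isomorphisms $\phi\colon H_x\to\Lie\cE$. Give it the flat connection for which $\phi$ is horizontal when every $\phi(h)$ solves $\nabla b=\eta$. Let $P$ be the Zariski closure of the leaf through the identity at $x$. It is a principal bundle under the Galois group $\mathbf G$.

By Lemma~\ref{L:mono}, $\mathbf G$ contains the translations $H_x$. The quotient is the Galois group of the Gauss--Manin connection. That connection has regular singularities, so the quotient is its algebraic monodromy group. After a finite \'etale cover, we may therefore assume that $\mathbf G/H_x$ is connected and semisimple. Then $\mathbf G$ is sparse.

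The algebraic map $\tilde\beta\colon P\to H_x$, $\phi\mapsto-\phi^{-1}(0)$, restricts to $\beta_x$ on the leaf, and it is equivariant for translations. Let $Y$ be a component of the complex germ $\beta_x^{-1}(\cC_x)$. Since $\beta_x$ is a submersion onto $M$, the germ $Y$ is the preimage of a branch of an irreducible component $\cC'$ of $\cC_x$. In particular $\dim Y\geq\dim\c C'$. The variety $V=\tilde\beta^{-1}(\cC')$ contains the lift of $Y$ to the leaf, and
\[ \dim V=\dim X+\dim\mathbf G-2g+\dim\cC'<\dim Y+\dim\mathbf G. \]
By Theorem~\ref{T:AS}, $Y$ is not Zariski dense in $X$.

There are finitely many such $Y$. So some nonzero $f\in\cO_{X,x}$ lies in the ideal of $\widehat\cO_{X,x}$ generated by the pullbacks of the equations of $\cC_x$. By faithful flatness, $f$ lies in the corresponding ideal of $p$-adically convergent series. The closure of its zero set is the required subset.
\end{proof}

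\begin{lem}\label{L:cone}
Let $F$ be a semisimple automorphism of $H_x\otimes\C_p$ whose eigenvalues are algebraic, with all complex absolute values equal to $q^{1/2}>1$. Let $b\in H_x\otimes\C_p$. Assume that $F^nb\to0$ and that $F^nb\in M$ for all large $n$. Then $b\in\cC_x(\C_p)$.
\end{lem}
\begin{proof}
Diagonalize $F$, with eigenvalues $\lambda_i$, and discard the coordinates in which $b$ vanishes. Then $|\lambda_i|_p<1$ for all $i$. Let $f$ be a convergent equation of $M$, and put $b'=F^{n_0}b$ with $n_0$ large. Grouping the monomials of $f$ by the value $\mu$ of $\lambda^I$ gives
\[ 0=f(F^nb')=\sum_\mu c_\mu\mu^n\qquad(n\geq0). \]
The $c_\mu$ are bounded, and only finitely many $\mu$ exceed a given positive absolute value.

Suppose some $c_\mu$ is nonzero, and choose such a $\mu_0$ with $|\mu_0|_p$ maximal. Then the finite sum $\sum_{|\mu|_p=|\mu_0|_p}c_\mu(\mu/\mu_0)^n$ tends to $0$. By Vandermonde, $c_{\mu_0}$ is a fixed linear combination of any sufficiently long run of consecutive values of this sum. So $c_{\mu_0}=0$, a contradiction.

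Comparing complex absolute values shows that $\lambda^I=\lambda^{I'}$ implies $|I|=|I'|$. So the value at $b$ of each homogeneous component of $f$ is a sum of terms $c_\mu\mu^{-n_0}$, and hence vanishes.
\end{proof}

\section{Interpolating torsion points over perfect rings}\label{S:finite}

\subsection{Finitely many families of tame sequences}
The space of all division sequences over a variety can have infinitely many components. We show that the tame sequences meet only finitely many of them.

\begin{lem}\label{L:orbits}
Let $\Gamma$ be a closed group of affine automorphisms of $\Z_p^f$. Consider the points of $\Z_p^f$ fixed by some $\gamma\in\Gamma$ whose linear part has no root of unity as an eigenvalue. These points lie in finitely many $\Gamma$-orbits.
\end{lem}
\begin{proof}
Replacing $\Gamma$ by a subgroup of finite index, and each $\gamma$ by a power, we may assume that the Zariski closure $\mathbf G$ of $\Gamma$ is connected. Let $v$ be fixed by such a $\gamma$. Over $\Qp$, the semisimple part of $\gamma$ lies in a maximal torus $\mathbf T$, and $v$ is its only fixed point. Hence $v$ is the only fixed point of $\mathbf T$, and it is fixed by the centralizer $\mathbf C$ of $\mathbf T$. As maximal tori are conjugate, all the points in question lie in a single $\mathbf G$-orbit $O$.

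This orbit is closed. Indeed, let $\mathbf B=\mathbf{UT}$ be a Borel subgroup containing $\mathbf T$. Then $\mathbf Bv=\mathbf Uv$ is closed, being an orbit of a unipotent group on an affine variety, and $\mathbf G/\mathbf B$ is complete.

Let $\mathfrak g=\Lie\mathbf G$. The weight decomposition gives $\mathfrak g=\Lie\mathbf C+[\mathfrak g,\mathfrak g]$. So $[\mathfrak g,\mathfrak g]$ surjects onto $T_vO$, and by conjugation onto every tangent space of $O$. By \cite[7.9]{Bor}, $[\mathfrak g,\mathfrak g]$ is contained in the Lie algebra of the $p$-adic Lie group $\Gamma$. Hence the $\Gamma$-orbits in the compact set $O\cap\Z_p^f$ are open.
\end{proof}

\begin{prop}\label{P:tame}
Let $\Sigma$ be an integral scheme of finite type over $\F_p$, with a morphism $a\colon\Sigma\to\cA$. After shrinking $\Sigma$ to a nonempty smooth affine open subset, there are finitely many perfect domains $R$, each with a division sequence $\xi$ having $a_0=a$, such that:
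\begin{enumerate}
\item $\Spec R$ is an inverse limit of finite \'etale covers of the perfection of $\Sigma$;
\item for each $\sigma\in\Sigma(k)$, the tame sequence of $a(\sigma)$ is the specialization of one of the $\xi$ at a $k$-point above $\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that the $p$-rank $f$ is constant on $\Sigma$. By the connected--\'etale sequence, the perfection of $[p^n]^{-1}(a)$ is then finite \'etale over the perfection of $\Sigma$. The inverse limit of these covers parametrizes the division sequences starting with $a$. It corresponds to an affine action of $\pi_1(\Sigma)$ on a torsor under the \'etale Tate module $\Z_p^f$. Each orbit gives a connected cover $\Spec R$, which is integral because $\Sigma$ is normal.

A tame sequence is fixed by a Frobenius element. The linear part of that element has no root of unity as an eigenvalue, since an abelian variety over a finite field has finitely many rational points. Now apply Lemma~\ref{L:orbits}.
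\end{proof}

Every nonzero element of such an $R$ divides a nonzero element of $\cO(\Sigma)$. So we can invert finitely many nonzero elements of $R$ by shrinking $\Sigma$.

\subsection{Isolated zeros in a family of polydiscs}
Let $R$ be a perfect domain, with fraction field $L$. The ring $\Lambda(L)$ is a complete regular local ring of dimension $d+1$. The next lemma, a form of Hironaka's division algorithm \cite{Hir}, lets us descend from $L$ to a localization of $R$.

\begin{lem}\label{L:div}
Let $I=(f_1,\dots,f_l)\subset\Lambda(R)$. There is a nonzero $h\in R$ such that $I\Lambda(L)\cap\Lambda(R')=I\Lambda(R')$ for every perfect ring $R'$ with $R[1/h]\subset R'\subset L$.
\end{lem}
\begin{proof}
Order the monomials $\mu=p^as_1^{b_1}\cdots s_d^{b_d}$ by total degree, and then lexicographically. Each element of $\Lambda(R')$ is uniquely a sum $\sum[c_\mu]\mu$. If it is nonzero, its initial term is the term with the least monomial. Note that $[c]\mu+[c']\mu-[c+c']\mu$ involves only monomials larger than $\mu$.

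By Dickson's lemma, there are finitely many elements $g_j=\sum_i r_{ji}f_i$ of $I\Lambda(L)$, with initial terms $\mu_j$, such that every initial monomial of $I\Lambda(L)$ is divisible by some $\mu_j$. Truncating the $r_{ji}$ in high degree does not change the initial terms of the $g_j$. So we may assume that all $r_{ji}$ lie in $\Lambda(R[1/h])$ for some $h$.

Given $f\in\Lambda(R')$, we go through the monomials in increasing order, and cancel each one divisible by some $\mu_j$ with a multiple of $g_j$. This converges to an expression $f=\sum q_jg_j+f'$ in $\Lambda(R')$, in which no monomial of $f'$ is divisible by any $\mu_j$. If $f\in I\Lambda(L)$, then $f'\in I\Lambda(L)$, and so $f'=0$.
\end{proof}

\begin{prop}\label{P:free}
Let $I=(f_1,\dots,f_l)\subset\Lambda(R)$. Let $\Delta\in\Lambda(R)$ be a multiple of $p\delta$, where $\delta$ is a $d\times d$ minor of $(\partial f_j/\partial s_i)$. After inverting a nonzero element of $R$, there is a quotient $B$ of $\Lambda(R)/I$ such that:
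\begin{enumerate}
\item $B$ is a finite free $W(R)$-module, and the $s_i$ are nilpotent in $B/pB$;
\item $\Delta$ is invertible in $B[1/p]$;
\item every homomorphism $\Lambda(R)/I\to\oo$ that does not kill $\Delta$ factors through $B$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $n$ so large that $(I\Lambda(L):\Delta^n)$ is the saturation of $I\Lambda(L)$ by $\Delta$, and let $B_L$ be the quotient of $\Lambda(L)$ by this ideal. Let $\mathfrak p$ be an associated prime of $B_L$. As $\delta\notin\mathfrak p$, some $d$ of the $f_j$ are linearly independent in the cotangent space at $\mathfrak p$. So $\mathfrak p$ has height at least $d$. Also $p\notin\mathfrak p$. Thus $B_L$ has no $p$-torsion, and $B_L/pB_L$ has finite length. It follows that $B_L$ is free over $W(L)$, with a basis $m_1,\dots,m_\nu$ of monomials in the $s_i$.

In $B_L/pB_L$, we have $s_i^j=0$ for some $j$, and we can write $1$ and each $s_im_a$ as $L$-linear combinations of the $m_b$. Localize $R$ so that it contains the coefficients of these finitely many relations, and so that Lemma~\ref{L:div} applies to both $I$ and $I+(p\Delta^n)$. Put
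\[ B=\Lambda(R)/(I:\Delta^n). \]
Then (3) is clear. By Lemma~\ref{L:div}, the maps $B\to B_L$ and $B/pB\to B_L/pB_L$ are injective. So the above relations hold in $B/pB$, and the $m_a$ generate $B/pB$ over $R$. Since $B$ is $p$-adically separated and $W(R)$ is complete, they generate $B$. They are linearly independent in $B_L$, which proves (1).

This argument remains valid after further localization of $R$. The determinant of multiplication by $\Delta$ on $B_L$ is nonzero. Inverting its first nonzero Teichm\"uller coefficient makes it a unit times a power of $p$, which proves (2).
\end{proof}

\section{Torsion points of order prime to $p$ are not dense}\label{S:main}

\begin{thm}\label{T:model}
Let $X\subset\cE_{\Qp}$ be a generating closed subvariety with $\dim X<2g$. The torsion points of $X$ of order prime to $p$ lying over $\cS(\Zp)$ are not Zariski dense in $X$.
\end{thm}

For the proof, we replace $X$ by the union of its conjugates over $\Q_p$. All its components are generating and have the same dimension. Let $X^\circ$ be the open set of smooth points at which $\eta|_X$ has maximal rank, and let $c$ be the dimension of the kernel of $\eta|_X$ there. We call a subset of $X(\C_p)$ \emph{negligible} if it lies in a closed subset of $X_{\Qp}$ of dimension less than $\dim X$.

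Near a point of $X^\circ$, the intersection of $X$ with a tame leaf is a fiber of $\beta$. So it is smooth of dimension $c$. To cut it down to points, we use the equations
\[ \ell_j=\sum_{i=1}^d[\lambda_{ji}]s_i-p[\lambda_{j0}],\qquad j=1,\dots,c. \]
Let $z$ be a tame sequence over $k$, and let $\lambda\in k^{c(d+1)}$. A \emph{cut point} of $(z,\lambda)$ is a point $y_z(s)\in X^\circ(\C_p)$ such that $\ell_1(s)=\dots=\ell_c(s)=0$, and such that the $\ell_j$ and the pullbacks of the equations of $X$ have a Jacobian matrix of rank $d$ at $s$.

\begin{prop}\label{P:cut}
The set of cut points of all pairs $(z,\lambda)$ is negligible.
\end{prop}
\begin{proof}
The pairs $(z,\lambda)$ are the $k$-points of $\cA_{\F_p}\times\mathbb A^{c(d+1)}$. By Noetherian induction, it suffices to show that every integral subscheme $\Sigma$ has a nonempty open subset whose cut points form a negligible set. By Proposition~\ref{P:tame}, it is enough to treat the tame specializations of a single pair $(R,\xi)$.

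\emph{Step 1: a finite algebra.} After shrinking $\Sigma$, the section $y=y_\xi$ lies in an affine open $\cU\subset\cE$. Let $f_1,\dots,f_l\in\cO(\cU)$ generate the ideal of $X$ after inverting $p$. Choose $\varepsilon\in\cO(\cU)$ vanishing on $(X\setminus X^\circ)\cap\cU$, but on no component of $X\cap\cU$. The cut points where $\varepsilon$ vanishes form a negligible set.

Let $I\subset\Lambda(R)$ be generated by the $f_i(y)$ and the $\ell_j$. Each remaining cut point is a zero of a specialization of $I$ at which $\Delta=p\,\varepsilon(y)\,\delta$ does not vanish, for one of the finitely many Jacobian minors $\delta$. Fix $\delta$, and shrink $\Sigma$ so that Proposition~\ref{P:free} gives an algebra $B$.

For a homomorphism $v\colon W(R)\to\oo$, a \emph{point over $v$} is an extension of $v$ to a homomorphism $B\to\oo$. It determines a point of $X^\circ(\C_p)$ on the leaf $y^v$, which we denote in the same way. All the cut points under consideration arise like this. So it suffices to find $\Phi\in\cO(\cU)$, vanishing on no component of $X\cap\cU$, such that $\Phi(y)$ is nilpotent in $B$. We may assume that $B\neq0$ and that $\xi$ has a tame specialization $z$, given by a map from $R$ to a finite field $\kappa=\F_q$.

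\emph{Step 2: a generic arc.} Choose \'etale coordinates on $\Sigma$ at the image of $z$. Send them to elements of $\kappa[[u]]$ that are algebraically independent over $\kappa$ and have the prescribed constant terms. This gives an injection $\cO(\Sigma)\to\kappa[[u]]$. Since $\Omega$ is perfect and henselian, it extends to a map $R\to\Omega$ reducing to $z$. The extension is injective, because the domain $R$ is integral over $\cO(\Sigma)$. We restrict the maps $v_\rho$ to $W(R)\subset W(\Omega)$.

Let $x_1,\dots,x_e$ be the distinct points over $v_\infty$. They lie on the leaf $y_z$, so they are torsion points of $X^\circ(\Qp)$. We claim that, as $\rho\to\infty$,
\begin{enumerate}[(a)]
\item every point over $v_\rho$ is arbitrarily close to some $x_i$;
\item every $x_i$ is arbitrarily close to some point over $v_\rho$.
\end{enumerate}
Indeed, let $w\in B$ have characteristic polynomial $\chi_w\in W(R)[T]$. The roots of $v_\rho(\chi_w)$ are the values of $w$ at the points over $v_\rho$. By Lemma~\ref{L:eval}, they converge as a multiset to the roots of $v_\infty(\chi_w)$. Apply this to a basis of $B$. We find that any sequence of points over $v_\rho$, with $\rho\to\infty$, has a subsequence converging to a point over $v_\infty$. This proves (a). For (b), take $w$ to be a linear combination of the $s_j$ that separates the $x_i$.

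\emph{Step 3: Frobenius.} Let $\beta$, $F$ and $b_\rho$ be as in Proposition~\ref{P:Frob}. Near $x_i$, parallel transport identifies $\beta|_X$ with the map $\beta_{x_i}$ of Section~\ref{S:cones}. Every point over $v_\rho$ has image $b_\rho$ under $\beta$.

Fix $\rho\geq1$ and an index $i$. By (b), there are points over $v_{q^n\rho}$ that converge to $x_i$ as $n\to\infty$. Their images under $\beta$ are $b_{q^n\rho}=F^nb_\rho$. Lemma~\ref{L:cone} now shows that
\[ b_\rho\in\cC_{x_i}(\C_p)\qquad\text{for all } i \text{ and all }\rho\geq1. \]

\emph{Step 4: an algebraic equation.} By (a), Step 3 and Proposition~\ref{P:cone}, the points over $v_\rho$ for all sufficiently large $\rho$ together form a negligible set. So they are zeros of some $\Phi\in\cO(\cU)$ that vanishes on no component of $X\cap\cU$. Here we have taken the union of the Galois conjugates of the closed set, and cleared denominators.

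Thus $v_\rho(\chi_{\Phi(y)})$ is a power of $T$ for all large $\rho$. By Lemma~\ref{L:eval}, so is $\chi_{\Phi(y)}$. Hence $\Phi(y)$ is nilpotent in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:model}]
By Proposition~\ref{P:cut}, there is a closed subset $X_1\subset X$ of smaller dimension, defined over $\Q_p$, that contains $X\setminus X^\circ$ and all the cut points. Suppose that $x\notin X_1$ is a torsion point as in the statement. By Lemma~\ref{L:leaf}, it lies on a tame leaf $y_z$. We will find a cut point outside $X_1$, which is a contradiction.

Choose an affine open $\cU$ containing the leaf, equations $f_i$ of $X$ in $\cU$, and $\varepsilon\in\cO(\cU)$ vanishing on $X_1\cap\cU$ but not at $x$. The scheme $\Spec\Lambda(k)/(f_i(y_z))$ is regular of dimension $c$ at $x$. Let $\Spec Q$ be its irreducible component through $x$. Then $Q$ is a complete local domain of characteristic zero and dimension $c+1$, in which $\varepsilon(y_z)\neq0$.

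Since $k$ is infinite, there are linear forms $L_j=\sum_i[\lambda_{ji}]s_i$ such that $p,L_1,\dots,L_c$ is a system of parameters of $Q$. So $Q$ is a finite extension of $W(k)[[L_1,\dots,L_c]]$. The Jacobian matrix of the $f_i(y_z)$ has rank at least $d-c$ over $\Frac Q$. The derivations $\partial/\partial L_j$ extend to $\Frac Q$, and they give $c$ vectors in its kernel that are dual to the $dL_j$. Hence the Jacobian matrix of the $f_i(y_z)$ and the $L_j$ has a $d\times d$ minor $\delta$ that is nonzero in $Q$.

By integrality, $\varepsilon(y_z)\delta$ divides a nonzero element $w\in W(k)[[L_1,\dots,L_c]]$. The series $w(pY_1,\dots,pY_c)$, divided by a suitable power of $p$, reduces to a nonzero polynomial over $k$. So we can choose the $\lambda_{j0}$ with $w(p[\lambda_{10}],\dots,p[\lambda_{c0}])\neq0$. As $Q$ is a finite extension, the specialization $L_j\mapsto p[\lambda_{j0}]$ extends to a homomorphism $Q\to\oo$. This is a cut point of $(z,\lambda)$ at which $\varepsilon\neq0$.
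\end{proof}

\section{Arbitrary vector extensions and Pell's equation}

\subsection{Removing the integral model}

\begin{prop}\label{P:univ}
Let $A\to S$ be an abelian scheme of relative dimension $g$ over a $\Qp$-variety, and let $X$ be a generating subvariety of its universal vector extension $E$. If the torsion points described in Theorem~\ref{T:main} are dense in $X$, then $\dim X\geq2g$.
\end{prop}
\begin{proof}
We may assume that $X$ dominates $S$. We may also replace $S$ by a finite \'etale cover of a dense open subset, and $X$ by a component of its pullback. So we may assume that there is an isogeny $\psi\colon A\to A'$, where $A'$ is principally polarized and has a full level $4$ structure. The isogeny $p^{m-1}\psi$ sends our points to torsion points of order prime to $p$, in fibers with good reduction.

The moduli scheme $\mathcal M$ of such abelian varieties is smooth and quasi-projective over $\Z_p$. Let $X'$ be the closure of the image of $X$ in the universal vector extension over $\mathcal M_{\Qp}$. It is generating, and $\dim X'\leq\dim X$. It has a dense set of torsion points of order prime to $p$ lying over $\mathcal M(\Zp)$. Cover $\mathcal M$ by finitely many affine opens $\cS$ with \'etale coordinates. For one of them, the points over $\cS(\Zp)$ are still dense. Theorem~\ref{T:model} gives $\dim X'\geq2g$.
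\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The universal property gives a homomorphism $E\to G$ over $A$. After shrinking $S$, its kernel and cokernel are vector bundles. Every torsion point of $G$ lifts to a unique torsion point of $E$, of the same order. Thus $X$ lies in the image of $E$. Since $\Z X$ is dense, $E\to G$ is surjective, with kernel of rank $g-r$.

Let $X'$ be a component of the closure of the lifts of our points that dominates $X$. The density of $\Z X$ implies that $X$, and hence $X'$, is generating. By Proposition~\ref{P:univ},
\[ 2g\leq\dim X'\leq\dim X+g-r.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:proj}]
The data are defined over the fraction field of a smooth integral $\Z$-algebra $\Theta$. We may assume that $S$ extends to a projective $\Theta$-scheme, and that $A$ extends to an abelian scheme over this model. For all but finitely many $p$, there is an embedding $\Theta\to\Zp$: lift a point in characteristic $p$, using algebraically independent values of \'etale coordinates. By properness, every fiber of $A$ over $S(\Qp)$ then has good reduction.

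Whether the torsion points with orders in a given set are dense in $X$ does not depend on the choice of algebraically closed field containing $\Theta$. So Theorem~\ref{T:main} gives the first assertion. For squarefree orders, take $m=2$. For prime power orders, use two different primes.
\end{proof}

\subsection{Extensions by the additive group}
We use two results about a subvariety $Y\subset A$, defined over $\overline\Q$, with $\Z Y$ dense. If torsion points are dense in $Y$, then the Betti map has generic real rank $2g$ on $Y$ \cite[Theorem~1.3]{GH}. If the Betti map has generic rank $2\dim Y$, then the Galois orbits of any generic sequence of torsion points equidistribute in $Y(\C)$, towards a multiple of the top power of the Betti form \cite[Theorem~1]{Kuh}.

\begin{proof}[Proof of Theorem~\ref{T:Ga}]
As above, we may assume that $S$ is smooth and that $E\to G$ is surjective. Let $Y$ be the closure of the image of $X$ in $A$. The Betti map has generic rank $2g$ on $Y$, so $\dim Y\geq g$. Suppose that $\dim X=g$. Then $X\to Y$ is finite \'etale over a dense open subset $Y'$, and equidistribution applies to $Y$.

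Let $K\subset G(\C)$ be the union of the compact groups $\exp H_1(A_s,\mathbb R)$. It is closed and contains all the torsion points. The image of $K\cap X(\C)$ meets $Y'(\C)$ in a closed set containing the Galois orbits of a generic sequence of torsion points. By equidistribution, this set has nonempty interior. So a nonempty open subset of $X(\C)$ lies in $K$.

On this open set, a holomorphic logarithm equals $\sum_jb_j\omega_j$, where the $\omega_j$ are the periods in $\Lie G$ and $b=(b_j)$ is the real Betti map. The periods are holomorphic, so $\sum_j(\bar\partial b_j)\omega_j=0$. Thus $\bar\partial b$ takes values in the kernel $W$ of
\[ H_1(A_s,\C)=\Lie E_s\longrightarrow\Lie G_s, \]
which has dimension $g-r$. As $b$ is real, $db$ takes values in $W+\overline W$. Its rank is therefore at most $2(g-r)<2g$ on an open set. Since $b$ is real analytic, this is a contradiction.
\end{proof}

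\subsection{Pell's equation with a multiple root}

\begin{proof}[Proof of Theorem~\ref{T:Pell}]
Let $C_s$ be the smooth projective curve $y^2=D_s(x)$. Label its points at infinity so that $x^g\,dx/y$ has residue $1$ at $\infty_+$. For a monic polynomial $h$ of degree $g-r$, put
\[ \omega_{s,h}=(x-\alpha_s)^r\,h(x)\,\frac{dx}{y}. \]
Then $d+\omega_{s,h}$ is a regular connection on $\cO(\infty_+-\infty_-)$. The universal vector extension $E$ of the relative Jacobian parametrizes line bundles with connection \cite{MM}. So we obtain a morphism $S\times\mathbb A^{g-r}\to E$.

Let $(U,V)$ be a solution at $s$, and let $n=\deg U$. After changing the sign of $V$ if necessary, the function $f=U+(x-\alpha_s)^rVy$ has divisor $n(\infty_+-\infty_-)$. The hyperelliptic involution sends $f$ to $1/f$. So $df/(nf)$ is $dx/y$ times a monic polynomial in $x$ of degree $g$.

At the point $(\alpha_s,0)$, the Pell equation shows that $f\mp1$ vanishes to order at least $2r+1$, for one choice of sign. So $df$ vanishes there to order at least $2r$. Hence $df/(nf)=\omega_{s,h}$ for some $h$. The $n$-th power of the corresponding connection is trivialized by the horizontal section $1/f$, so the image of $(s,h)$ in $E$ is $n$-torsion. Moreover, $C_s$ has good reduction, because $p$ is odd and $D_s$ has unit discriminant.

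Suppose that the parameters $s$ in the statement are dense. Then the closure of these torsion points has a component dominating $S$. This component is generating, and its dimension is at most $\dim S+g-r<2g$. This contradicts Proposition~\ref{P:univ}.
\end{proof}

\end{document}
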